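\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\ZZ{\mathbb{Z}}
\def\Cube{\mathrm{Cube}}
\def\Path{\mathrm{Path}}
\def\Kb{\overline{K}}
\def\bx{\mathbin{\Box}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{Prescribing the Cubical and Path Homologies of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcelo, Greene, Jarrah, and Welker constructed a natural map from the discrete cubical homology of a simple undirected graph to its path homology. They proved that it is bijective in dimension one and surjective in dimension two. We show that in any finite range of dimensions these are the only constraints: every finite sequence of homomorphisms of finitely generated abelian groups with these two properties is realized by a finite connected graph. The same holds over every field. The main step is an operation on finite graphs that removes the lowest path homology group and leaves cubical homology unchanged in a prescribed range. We also show that the restriction to a finite range cannot be dropped.
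\end{abstract}

\maketitle

\section{Introduction}

The discrete homotopy theory \cite{BKLW,BBLL} of a finite simple undirected graph $G$ comes with two homology theories. The cubical theory $\HH^\Cube_\bullet(G)$ of Barcelo, Capraro, and White \cite{BCW} is built from maps of hypercubes into $G$. The path theory $\HH^\Path_\bullet(G)$ of Grigor'yan, Lin, Muranov, and Yau \cite{GLMY1,GLMY2} is built from walks. In \cite{BGJW}, Barcelo, Greene, Jarrah, and Welker connected them by a natural homomorphism
\[
\psi_*:\HH_n^\Cube(G)\longrightarrow \HH_n^\Path(G),
\]
which they proved to be bijective for $n\le 1$ and surjective for $n=2$. They also found a graph on ten vertices for which $\psi_*$ is not injective for $n=2$ and, by machine computation, not surjective for $n=3$.

Later work has mostly treated the two theories separately. The cubical homology of that graph and its relatives is studied in \cite{GJ,JB,EKK}. Their directed versions, Grigor'yan's trapezohedra, are central to the description of path $3$-chains in \cite{LS,BC}. Carranza and Kapulkin \cite{CK2} showed that graphs model all homotopy $n$-types, so that the cubical groups alone can be prescribed in a finite range. Ivanov and Xu \cite{IX} showed that graphs do not model all homotopy types.

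In this paper we prove the converse of the comparison theorem of \cite{BGJW}. Let $f_n:A_n\to B_n$, for $1\le n\le D$, be homomorphisms of finitely generated abelian groups, with $f_1$ bijective and $f_2$ surjective. We construct a finite connected graph for which $\psi_*$ is isomorphic to $f_n$ in each of these dimensions (Theorem~\ref{main}). There are two difficulties. In an undirected graph every path chain comes with its reverse, so a chain introduced to kill one class creates another. Moreover, the theories differ only on account of subgraphs of small diameter, whose higher cubical homology is hard to control. We deal with the first difficulty by pushing the unwanted classes upward one dimension at a time, and with the second by passing to branched covers.

Section~\ref{sec-background} recalls the definitions and the results we quote. Section~\ref{sec-cyl} extends to path homology, and to general diagrams, the technique of gluing along long cylinders from \cite{BGJW2,CK2}. In Sections~\ref{sec-thin} and~\ref{sec-sparse} we determine, for each theory, the effect of adding one vertex to a suitable graded graph. Section~\ref{sec-res} resolves an arbitrary graded graph by suitable ones, and Section~\ref{sec-main} proves the main theorem. In Section~\ref{sec-counter} we deduce from \cite{IX} that the theorem is false for $D=\infty$. Section~\ref{sec-questions} records what remains open.

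\section{Background: Two Chain Complexes and the Nerve}\label{sec-background}

Coefficients lie in a commutative ring $R$ with unit. Graphs are simple and undirected, and apart from universal covers they are finite. We write $u\sim v$ if $u$ and $v$ are adjacent, and $u\simeq v$ if they are adjacent or equal. A \emph{graph map} is a map on vertices that preserves $\simeq$. Let $I_\ell$ be the path on $0,\dots,\ell$, let $\bx$ be the Cartesian product, and put $Q_n=I_1^{\Box n}$. A \emph{homotopy} is a graph map $A\bx I_\ell\to B$. For a graph $\Gamma$, the plain symbol $H_1(\Gamma)$ denotes its cycle space.

\subsection*{Discrete Cubical Homology}
The module $\CC_n^\Cube(G)$ is generated by the graph maps $Q_n\to G$, called singular cubes, modulo those that are independent of some coordinate. It carries the usual cubical boundary. The singular cubes form a cubical set with connections, whose geometric realization $NG$ is the \emph{nerve} of $G$. This CW complex has finite skeleta, and its homology is $\HH^\Cube_\bullet(G)$; see \cite{CK1}. There is a natural map $NA\times[0,\ell]\to N(A\bx I_\ell)$. In particular a graph map $I_\ell^{\Box n}\to G$ defines a continuous map $[0,\ell]^n\to NG$.

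\subsection*{Discrete Path Homology}
A \emph{walk} is a tuple $(v_0,\dots,v_n)$ with $v_i\sim v_{i+1}$. Let $d_i$ delete the entry $v_i$, and let $\partial=\sum(-1)^id_i$, where tuples with two equal consecutive entries count as zero. The module $\CC_n^\Path(G)$ consists of the combinations of walks whose boundary is again a combination of walks. Equivalently, they satisfy the following condition.
\begin{itemize}
\item[(F)] If $0<i<n$ and all entries other than $v_i$ are fixed, with $v_{i-1}\not\simeq v_{i+1}$, then the coefficients sum to zero as $v_i$ varies.
\end{itemize}

\subsection*{The Comparison Map}
The chain map $\psi:\CC^\Cube(G)\to\CC^\Path(G)$ sends a singular $n$-cube to the signed sum of its restrictions to the $n!$ shortest paths from $(0,\dots,0)$ to $(1,\dots,1)$. Both complexes have natural cross products for $\bx$; for paths this is the shuffle product of \cite{GLMY1}. The map $\psi$ preserves them, because the shortest paths in a product of cubes are the shuffles of those in the factors. We shall use the following known facts.

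\begin{Theorem}\label{known}\leavevmode
\begin{enumerate}
\item[(i)] Homotopic graph maps induce the same map in both homologies \cite[Section 3]{BGJW}.
\item[(ii)] The map $\psi_*$ is bijective for $n\le1$ and surjective for $n=2$ \cite[Theorem 5.4]{BGJW}.
\item[(iii)] If $G$ has girth at least five, both homologies vanish for $n\ge2$ \cite[Proposition 7.2]{BGJW}, \cite{BGJW2}.
\item[(iv)] The group $\pi_1(NG)$ is the fundamental group of the $1$-complex $G$ modulo its $3$-cycles and $4$-cycles. Each element of $\pi_n(NG,v)$ is represented, for all large $\ell$, by a graph map $I_\ell^{\Box n}\to G$ that sends the boundary to $v$ \cite{BKLW}, \cite[Theorem 5.1]{CK1}.
\end{enumerate}
\end{Theorem}

\subsection*{Conventions}
Let $\CC^\psi(G)$ be the mapping cone of $\psi$. The symbol $\CC$ stands for any of $\CC^\Cube$, $\CC^\Path$, $\CC^\psi$. For a graph map $A\to B$, we write $\CC(B,A)$ for the cone of $\CC(A)\to\CC(B)$. The suffix $[k]$ raises dimensions by $k$.

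A chain map is \emph{$D$-connected} if its cone has no homology in dimensions at most $D$. For maps of spaces the term has its usual meaning. Our constructions depend on parameters, such as lengths of cylinders and girths. We call a map an \emph{equivalence in range} if, for any prescribed $D$, it is $D$-connected once the parameters are large enough. We write $\approx$ for a chain of such maps. As $D$ is arbitrary, losing a dimension in an application of the five lemma does no harm. None of the graphs constructed below depends on $R$.

\section{Long Cylinders Give Homotopy Colimits}\label{sec-cyl}

\begin{Definition}
Given graph maps $f:A\to B$ and $g:A\to B'$, the graph $\Cyl(B\leftarrow A\to B')$ is obtained from $B\sqcup(A\bx I_\ell)\sqcup B'$ by identifying $(a,0)$ with $f(a)$ and $(a,\ell)$ with $g(a)$. The length $\ell$ is always taken to be large.
\end{Definition}

For cubes, the next lemma comes from \cite{BGJW2,CK2}.

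\begin{Lemma}\label{glue}
Let $Z=\Cyl(B\leftarrow A\to B')$. The natural map from the homotopy pushout of $NB\leftarrow NA\to NB'$ to $NZ$ is an equivalence in range, and the same holds with $\CC$ in place of $N$. In particular $\CC(Z,B)\approx\CC(B',A)$.
\end{Lemma}

\begin{proof}
The induced subgraphs $Z_-=Z\setminus B'$ and $Z_+=Z\setminus B$ deformation retract onto $B$ and $B'$, and they intersect in $A\bx I_{\ell-2}$. Let $n<\ell/2$. Each singular $n$-cube lies in $Z_-$ or in $Z_+$. By (F), a path $n$-chain is a sum of chains with a single initial vertex, and each of these lies in $Z_-$ or in $Z_+$. Thus $NZ_-\cup NZ_+$ and $\CC(Z_-)+\CC(Z_+)$ agree with $NZ$ and $\CC(Z)$ in these dimensions. By homotopy invariance they are the required homotopy pushouts.
\end{proof}

\begin{Lemma}\label{hocolim}
To each diagram of graphs $Y=(Y_\alpha)$, indexed by a finite category, one can assign a graph $|Y|$ containing every $Y_\alpha$, naturally in $Y$, such that
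\[
\CC(|Y|)\approx\hocolim\CC(Y_\alpha).
\]
Compatible maps $Y_\alpha\to B$ extend to a map $|Y|\to B$. Each singular cube of $|Y|$ of dimension less than $\ell$ has the same composite with this map as a singular cube of some $Y_\alpha$.
\end{Lemma}

\begin{proof}
Let $Y_n$ be the disjoint union of the graphs $Y_{\alpha_0}$ over all strings $\alpha_0\to\dots\to\alpha_n$. This is a semi-simplicial graph, and the homotopy colimit is the total complex of $\CC(Y_\bullet)$. For any semi-simplicial graph, define recursively
\[
|Y|_0=Y_0,\qquad |Y|_n=\Cyl\bigl(|Y|_{n-1}\leftarrow Y_n\bx|\partial\Delta^n|_{n-1}\to Y_n\bigr).
\]
Here semi-simplicial sets are viewed as semi-simplicial graphs without edges. The right map is the projection. The left map is induced by the face maps $Y_n\times\partial\Delta^n\to Y$, using that $B\bx-$ commutes with $\Cyl$. We take $|Y|=|Y|_n$ for large $n$. The last two assertions follow by induction, since a cube of dimension less than $\ell$ lies in a half $Z_\pm$ of a cylinder, which retracts onto its end.

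The graph $|\Delta^n|_n$ is a cone, hence contractible. So we may choose cubical $n$-chains $e_n$ in it, with $e_0$ the vertex, such that $\partial e_n$ is the alternating sum of the copies of $e_{n-1}$ in the faces. Sending $y\in\CC(Y_n)$ to $\pm y\times e_n$ defines a natural chain map from the total complex of $Y_0,\dots,Y_n$ to $\CC(|Y|_n)$.

We show by induction on $n$ that this map is $D$-connected. For $B\times\Delta^n$ it is a quasi-isomorphism, since both sides are equivalent to $\CC(B)$. The inductive hypothesis for $B\times\partial\Delta^n$ then shows that
\[
\CC(B)[n]\longrightarrow\CC\bigl(B\bx|\Delta^n|_n,\;B\bx|\partial\Delta^n|_{n-1}\bigr)
\]
is $D$-connected. For $B=Y_n$, the map from the target to $\CC(|Y|_n,|Y|_{n-1})$ is $D$-connected by Lemma~\ref{glue}. Since $D$-connected maps are closed under composition and extension, the induction is complete.
\end{proof}

\begin{Lemma}\label{cells}
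Let $X$ be obtained from $NB$ by attaching finitely many cells. There is a graph $B'\supseteq B$ such that $\CC^\psi(B',B)\approx0$ and $NB\to NB'$ extends to an equivalence in range $X\to NB'$.
\end{Lemma}

\begin{proof}
It suffices to attach one cell, and a $0$-cell is realized by an isolated vertex. Let $\Sigma^0$ consist of two isolated vertices, and put $\Sigma^j=\Cyl(*\leftarrow\Sigma^{j-1}\to*)$. By Lemma~\ref{glue}, $\CC^\psi(\Sigma^j)\approx0$ and the natural map $S^j\to N\Sigma^j$ is an equivalence in range.

The graph $\Sigma^j$ is a quotient of two copies of $I_\ell^{\Box j}$. For $j\ge1$, represent the attaching map $S^j\to NB$ as in Theorem~\ref{known}(iv). Use this representative on one copy and the constant map on the other. The resulting graph map $\Sigma^j\to B$ realizes the attaching map up to homotopy. For $j=0$ such a map obviously exists. Now take $B'=\Cyl(B\leftarrow\Sigma^j\to*)$ and apply Lemma~\ref{glue}.
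\end{proof}

\section{Cubical Homology of Thin Graphs}\label{sec-thin}

\begin{Definition}
A graph is \emph{graded} if its vertices have integer \emph{levels} and every edge joins consecutive levels. Maps of graded graphs preserve levels. We write $u\le v$ if there is an ascending walk from $u$ to $v$. A \emph{diamond} $(v;a,a';w)$ is a $4$-cycle with $v<a<w$ and $v<a'<w$. A graded graph is \emph{thin} if every two consecutive levels induce a forest.
\end{Definition}

Every $4$-cycle of a thin graph is a diamond. We shall contract thin graphs by folds, in the sense of \cite{CS}. Unlike the removal of a vertex dominated by a neighbor \cite{KK}, a fold comes with no evident homotopy, so an argument is needed. A similar alternation of colors appears in \cite[Section 2]{IX}.

\begin{Lemma}\label{fold}
Let $G$ be a connected bipartite graph. Suppose that $a\ne a'$ and that every neighbor of $a$ is a neighbor of $a'$. If $N(G\setminus a)$ is contractible, then so is $NG$.
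\end{Lemma}

\begin{proof}
Let $\rho:G\to G$ send $a$ to $a'$ and fix the other vertices. Let $\sigma:\ZZ^n\to G$ be a graph map that equals $a'$ on the boundary of a box and outside it. By Theorem~\ref{known}(iv), it suffices to show that $\sigma$ and $\rho\sigma$ define the same element of $\pi_n(NG)$.

Choose $b\sim a'$ and a large integer $m$. For $x$ in the box, consider the sequence
\[
\sigma(x),\ \sigma(x+e_1),\ \dots,\ \sigma(x+me_1)=a',\ b,
\]
and let $\tau(x)$ be its first entry different from $\sigma(x)$. Then $\tau(x)\sim\sigma(x)$.

We claim that if $x\sim y$ and $\sigma(x)\ne\sigma(y)$, then $\tau(x)\sim\tau(y)$. Corresponding entries of the two sequences are adjacent or equal. Look at the first position at which one of them moves. If both move, then $\tau(x)\simeq\tau(y)$, and these vertices have opposite colors. If only the first moves, then $\tau(x)\simeq\sigma(y)$ and these have the same color, so $\tau(x)=\sigma(y)\sim\tau(y)$. This proves the claim.

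Color $G$ with $0$ and $1$. Let $\sigma_0(x)$ be the element of $\{\sigma(x),\tau(x)\}$ whose color is the parity of $\sum x_i$, and let $\sigma_1(x)$ be the other one. Both are graph maps. Indeed, let $x\sim y$. If $\sigma(x)=\sigma(y)$, then one of $\sigma_e(x),\sigma_e(y)$ is this vertex and the other is a neighbor of it. Otherwise both are values of $\sigma$ or both are values of $\tau$.

Since $\sigma_0(x)\sim\sigma_1(x)$, we also have $\sigma_0(x)\sim\rho\sigma_1(x)$. Hence $\sigma,\sigma_0,\rho\sigma_1,\rho\sigma$ is a homotopy. On the boundary of the box it stays in the star of $a'$, whose nerve is contractible. So the two classes agree.
\end{proof}

\begin{Lemma}\label{diamonds}
Let $W$ be a thin graph, possibly infinite, whose integral cycle space is spanned by diamonds.
\begin{enumerate}
\item[(i)] Each cycle $z$ is a combination of diamonds whose vertices $u$ all satisfy $x\le u\le x'$ for some vertices $x,x'$ of $z$.
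\item[(ii)] If $(v;a,a';w)$ is a diamond, then deleting all vertices $\le v$ and all vertices $\ge w$ separates $a$ from $a'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $z$ as a combination of diamonds, and suppose that a vertex $v$ occurs in them only as a bottom vertex. The upper halves of the diamonds through $v$ add up to a $1$-chain $z_v$ in the forest on the two levels above $v$. Its boundary records the edges of $z$ at $v$. If $v$ is not on $z$, then $z_v$ is a cycle in a forest. In that case the diamonds through $v$ sum to zero and may be discarded.

This applies to a vertex of lowest level among those that occur in the diamonds and lie above no vertex of $z$. Repeating the step, and then doing the same upside down, proves (i).

For (ii), suppose that a path joins $a$ to $a'$ after the deletion, and close it up through $v$ to a cycle $z$. By (i), $z$ is a combination of diamonds that avoid $w$ and all vertices $<v$. Then $z_v$ has boundary $\pm(a-a')$ and avoids $w$. This is impossible, since $a,w,a'$ is the only path from $a$ to $a'$ in the forest.
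\end{proof}

\begin{Lemma}\label{contract}
If $W$ is a finite connected thin graph whose integral cycle space is spanned by diamonds, then $NW$ is contractible.
\end{Lemma}

\begin{proof}
We use induction on the number of vertices. The hypotheses pass to retracts, and a leaf can be removed by a deformation retraction. So let $W$ have an edge but no leaf. Choose a $2$-connected block $B$ containing at most one cut vertex of $W$. The cycle space of $B$ is spanned by its diamonds.

If $v<a<w$ lie on a diamond of $B$, let $\Omega(v,a,w)$ be the component of $a$ after the vertices $\le v$ and $\ge w$ are deleted from $B$. By Lemma~\ref{diamonds}(ii), some such set avoids the cut vertex. Let $\Omega=\Omega(v,a,w)$ be minimal among those that do. We claim that $v$ and $w$ are the only neighbors of $a$. Then $a$ folds onto the fourth vertex of the diamond, and Lemma~\ref{fold} finishes the proof.

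Suppose that $a$ has a third neighbor. As $B$ is $2$-connected, some cycle uses exactly one of the edges $av,aw$. Its net flow into $a$ along these two edges is nonzero, so some diamond also uses exactly one of them. Turning $B$ upside down if necessary, we may assume that the other edge of this diamond at $a$ leads up to a vertex $w'\ne w$. Note that $w'\in\Omega$. There are two cases.
\begin{itemize}
\item The diamond is $(a;w,w';u)$. Put $\Omega'=\Omega(a,w',u)$.
\item The diamond is $(v;a,a'';w')$. Put $\Omega'=\Omega(v,a'',w')$.
\end{itemize}
In both cases $\Omega'$ meets $\Omega$ and contains no vertex $\le v$. By Lemma~\ref{diamonds}(ii) it contains neither $a$ nor $w$. It contains no vertex $y\ge w$ either, since an ascending walk from $w$ to $y$ would lie in $\Omega'$. Hence $\Omega'\subseteq\Omega\setminus\{a\}$, contrary to minimality.
\end{proof}

\begin{Proposition}\label{thin}
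If $S$ is thin, then $\HH_n^\Cube(S)=0$ for all $n\ge2$.
\end{Proposition}

\begin{proof}
We may assume that $S$ is connected. Let $\pi=\pi_1(NS)$, and let $\widetilde S$ be the covering graph of $S$ with group $\pi$. It is thin and locally finite, it has finitely many levels, and its cycle space is spanned by diamonds. Given a finite connected subgraph, the vertices lying between two of its vertices induce a finite connected graph. Lemmas~\ref{diamonds}(i) and~\ref{contract} show that this graph has contractible nerve. Hence $\CC^\Cube(\widetilde S)$ is a free resolution of $R$ over $R\pi$. All singular cubes of $S$ lift to $\widetilde S$, so $\HH_n^\Cube(S)=H_n(\pi;R)$.

It remains to see that $\pi$ is free. Let $\Delta(S)$ be the simplicial complex generated by $S$ and the triangles $\{v,a,w\}$ for all ascending walks $(v,a,w)$. Its fundamental group is $\pi$. If $t$ is a vertex of top level, then $\Delta(S)$ is obtained from $\Delta(S\setminus t)$ by attaching the cone on a forest. By induction $\Delta(S)$ is homotopy equivalent to a $1$-complex.
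\end{proof}

\begin{Definition}
Let $U$ be a graded graph with nonnegative levels. Let $F=F(U)$ be the subgraph induced on levels $0$ and $1$. Let $U^+$ be obtained from $U$ by adding a vertex $o$ of level $-1$ adjacent to all vertices of level $0$. In the cubical theory and in the path theory, put
\[
\EE(U)=\CC(U^+)\big/\bigl(\CC(U)+\CC(F^+)\bigr).
\]
\end{Definition}

\begin{Corollary}\label{defect}\leavevmode
\begin{enumerate}
\item[(i)] If $U$ is thin, then $\EE^\Cube(U)$ is acyclic.
\item[(ii)] Let $S$ run over the poset of induced subgraphs of an arbitrary $U$ with at most $r$ vertices, where $r$ is large. Then $\hocolim\EE^\Cube(S)\to\EE^\Cube(U)$ is an equivalence in range.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) The complex $\EE^\Cube(U)$ is zero in dimensions at most $2$. The graphs $U$, $U^+$, $F^+$ are thin and $F$ is a forest. By Proposition~\ref{thin} and the Mayer--Vietoris sequence, neither $\CC^\Cube(U^+)$ nor $\CC^\Cube(U)+\CC^\Cube(F^+)$ has homology above dimension $1$. So the quotient has none above dimension $2$.

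(ii) If $2^n\le r$, then for each singular $n$-cube of $U^+$ there is a least $S$ such that the cube lies in $S^+$. Hence in these dimensions the diagram is a direct sum of representable functors, with colimit $\EE_n^\Cube(U)$.
\end{proof}

\section{Path Homology of Sparse Graphs}\label{sec-sparse}

\begin{Definition}
A graded graph $U$ with nonnegative levels is \emph{sparse} if $F(U)$ has girth at least $8$ and each level carries an equivalence relation such that
\begin{enumerate}
\item vertices with two common upper neighbors are equivalent, and
\item distinct equivalent vertices have no common lower neighbor.
\end{enumerate}
\end{Definition}

Thin graphs with nonnegative levels are sparse, and so are subgraphs and disjoint unions of sparse graphs.

For any $U$ with nonnegative levels, let $K_j(U)$ consist of the combinations $y$ of ascending walks $(x_0,\dots,x_j)$, starting at level $0$, such that $d_iy=0$ for all $i<j$. These modules form a subcomplex $K(U)$ of $\CC^\Path(U)$. Let $\Kb(U)$ be its quotient by the part in dimensions $0$ and $1$.

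The cycles in $K_1(U)$ form the module $H_1(F)$. For a vertex $c$ of level $2$, let $F_c$ be the subgraph induced on the vertices $<c$. Then
\begin{equation}\label{K2}
K_2(U)=\bigoplus_cH_1(F_c),
\end{equation}
and the boundary map to $H_1(F)$ is induced by the inclusions. More generally, if $j\ge2$ and $x_2,\dots,x_j$ are fixed, the coefficients of $y$ form a cycle in $F$. So $\Kb(U)=0$ when $F$ is a forest.

\begin{Proposition}\label{sparse}
If $U$ is sparse, then $\EE^\Path(U)\cong\Kb(U)[1]\oplus\Kb(U)[1]$, naturally in $U$. The two summands are given by the chains $(o,y)$ with $y\in K(U)$ and by their reverses.
\end{Proposition}

\begin{proof}
Fix a path chain of $U^+$, and call the walks with nonzero coefficient its \emph{terms}. By (F), if a term has $v_{i-1}\ne v_{i+1}$, then some other term differs from it only at $v_i$. We say that $v_i$ can be \emph{flipped}. The letters $a,b,c$ denote vertices of levels $0,1,2$.

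In a term containing $(o,a,b)$ or $(b,a,o)$, we can flip $a$ so that it differs from any given vertex. If a term contains $(a,x,a')$ with $a\ne a'$, then $a$ and $a'$ have exactly one common neighbor $b$ of level $1$, and both $x=o$ and $x=b$ give terms. Let $L_b$ consist of $o$, $b$, and the lower neighbors of $b$. We prove four claims, each of which also holds when read backwards.

\smallskip
(a) \emph{If a term contains $(a',o,a,b)$, then $a'\sim b$.} Flipping $a$ gives two lower neighbors of $b$, both within distance $2$ of $a'$ in $F$. If $a'\not\sim b$, this produces a cycle of length at most $6$ in $F$.

\smallskip
(b) \emph{No term contains $(a',o,a,b,c)$.} Flip $a$ so that $a\ne a'$, and then flip $b$. By (a), both values of $b$ are adjacent to $a$ and $a'$, which is impossible.

\smallskip
(c) \emph{Suppose that $\{v_i,v_{i+2}\}=\{o,b\}$ in a term. Then all later entries lie in $L_b$, unless $i=0$ and the term begins $(o,a,b,c)$.} We use downward induction on $i$. By (a) or (b), the entry $v_{i+3}$, if present, is a lower neighbor of $b$. Suppose that $v_{i+4}$ is present. Flip $v_{i+1}$ so that it differs from $v_{i+3}$. Then both $o$ and $b$ occur in position $i+2$, with the later entries unchanged. If $v_{i+4}=o$, take the term with $b$. Otherwise take the term with $o$; then (a) gives $v_{i+1}\sim v_{i+4}$, whence $v_{i+4}=b$. In either case the inductive hypothesis applies at $i+2$.

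\smallskip
(d) \emph{A term that begins $(o,a,b,c)$ is ascending.} Otherwise choose a term $(o,x_0,\dots,x_j,u,\dots)$, ascending up to $x_j$ and with $u$ of level $j-1$, in which $j\ge2$ is as small as possible. Flipping $x_{j-1}$ gives two distinct values $x,x'$ of this entry. If $x\ne u$, then $x_j$ can be flipped. The new entry does not have level $j-2$, by minimality if $j>2$ and by (c) if $j=2$. So $x$ and $u$ have two common upper neighbors. Thus in any case $x$ is equivalent to $u$, and so is $x'$. But $x$ and $x'$ have the common lower neighbor $x_{j-2}$, a contradiction.

\smallskip
Call a walk \emph{local} if it lies in the star of $o$ or in some $L_b$. By (c) and (d), a term containing $o$ is local, or is an ascending walk of length at least $3$ starting at $o$, or is the reverse of such a walk.

Flips preserve ascending walks, descending walks, and walks in $L_b$. A flip of a walk in the star of $o$ gives a term in $F^+$ that either contains $o$ or has the form $(a,b,a')$, so it is local too. Hence the local terms, the ascending terms just described, their reverses, and the remaining terms each satisfy (F). The first group lies in $F^+$ and the last lies in $U$.

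Finally, for a combination $y$ of ascending walks, $(o,y)$ satisfies (F) exactly when $y\in K(U)$. Its boundary is $y-(o,\partial y)$. The proposition follows.
\end{proof}

\begin{Lemma}\label{cone}
If $U$ is sparse, then $\CC^\psi(U^+,U)$ is naturally quasi-isomorphic to the cone of $\psi:\EE^\Cube(U)\to\EE^\Path(U)$.
\end{Lemma}

\begin{proof}
In each theory there is an exact sequence
\[
0\to\CC(F^+)/\CC(F)\to\CC(U^+)/\CC(U)\to\EE(U)\to0.
\]
So it suffices to show that $\psi$ is a quasi-isomorphism for $F$ and for $F^+$. For $F$ this is Theorem~\ref{known}(ii),(iii).

The components of $F^+$ are isolated vertices and the component of $o$. If the latter has an edge, send each of its vertices of level $0$ to $o$, and each of its other vertices to one of its neighbors. This is a graph map, homotopic to the identity in one step, with image in the star of $o$. So every component of $F^+$ is contractible.
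\end{proof}

\begin{Example}\label{trap}
Let $\Gamma$ be a connected graph on levels $0$ and $1$, with at least one edge and of girth at least $8$. Let $\Gamma^*$ be obtained by adding a vertex of level $2$ adjacent to all of level $1$, and put $T\Gamma=(\Gamma^*)^+$. The graphs $\Gamma^+$ and $\Gamma^*$ are contractible, as in the last proof. The graph $\Gamma^*$ is sparse, and $\Kb(\Gamma^*)=H_1(\Gamma)[2]$.

If $\Gamma$ has large girth, then all small subgraphs of $\Gamma^*$ are thin, so $\EE^\Cube(\Gamma^*)\approx0$ by Corollary~\ref{defect}. Hence, in range and naturally in $\Gamma$, the reduced cubical homology of $T\Gamma$ is $H_1(\Gamma)$ in dimension $2$, and
\[
\CC^\psi(T\Gamma)\approx H_1(\Gamma)[3]\oplus H_1(\Gamma)[3].
\]

When $\Gamma$ is an $8$-cycle, $T\Gamma$ is the graph of \cite[Theorem 6.1]{BGJW}, for which $\HH_2^\Path=0$. Proposition~\ref{sparse} then gives an exact sequence $0\to\HH_3^\Path\to R^2\to R\to0$. This recovers the value $\HH_3^\Path\cong R$, found there by computer.
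\end{Example}

The complexes $K(U)$ also compute the path homology of arbitrary graphs. Let $\widehat G$ be the graded graph with vertices $(v,i)$ of level $i$, for $v\in G$ and $0\le i\le L$, in which $(v,i)\sim(v',i+1)$ whenever $v\simeq v'$. The next lemma adapts the classical normalization of simplicial modules; compare the simplicial approach of \cite{IP}.

\begin{Lemma}\label{moore}
The projection $\widehat G\to G$ induces isomorphisms $K_j(\widehat G)\to\CC_j^\Path(G)$ for $j\le L$.
\end{Lemma}

\begin{proof}
We work in the simplicial module spanned by all tuples of vertices of $G$, with faces $d_i$ and degeneracies $s_i$. Let $A$ be the span of the tuples whose consecutive entries are adjacent or equal. Then $K_j(\widehat G)=\{y\in A_j:d_iy=0\text{ for }i<j\}$, and the map discards degenerate tuples. It is injective by the normalization theorem.

For surjectivity, note that by (F) a path chain gives an element $y\in A_j$ all of whose faces lie in $A$. Suppose that $y$ has this property and that $d_ky=0$ for $k<i$, where $i<j$. Put $y'=y-s_id_iy\in A_j$. The simplicial identities give $d_ky'=0$ for $k\le i$, and
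\[
d_{i+1}y'=d_{i+1}y-d_iy,\qquad d_ky'=d_ky-s_id_id_ky\quad(k\ge i+2).
\]
Since $d_ky\in A$, a tuple in $d_id_ky$ can fail to be in $A$ only at the gap left by $v_i$. Since $d_id_ky=d_{k-1}d_iy$, it can fail only at the gap left by $v_k$. These gaps are different, so all faces of $y'$ lie in $A$. Applying this for $i=0,\dots,j-1$ moves $y$ into $K_j(\widehat G)$ and changes it only by degenerate tuples.
\end{proof}

\section{A Resolution by Sparse Graphs}\label{sec-res}

In this section graded graphs have levels in $\{0,\dots,L\}$, and $r\ge8$ is a large integer. We combine three standard devices: iterated mod $p$ homology covers, the bar resolution of an augmented functor, and transfers at two different primes.

Let $p$ be a prime, let $E$ be the set of edges of $U$ between levels $i$ and $i+1$, and put $\Lambda=(\ZZ/p)^E$. The \emph{elementary cover} of $U$ at $i$ is obtained as follows.
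\begin{itemize}
\item Each vertex $x$ of level $i$ or $i+1$ is replaced by the vertices $(x,\lambda)$ with $\lambda\in\Lambda$.
\item Each edge $e=ab$ in $E$, with $a<b$, is replaced by the edges from $(a,\lambda)$ to $(b,\lambda+e)$.
\item Each edge from such a vertex $x$ to a vertex $u$ outside these two levels is replaced by the edges from all $(x,\lambda)$ to $u$.
\end{itemize}
This is a functor of $U$ with a natural projection to $U$. Let $\Theta_pU$ be the result of taking $r$ successive elementary covers at $L-1$, then $r$ at $L-2$, and so on down to $0$. The projection $\Theta_pU\to U$ is surjective on edges, and $\Theta_p$ preserves this property of maps.

\begin{Lemma}\label{cover}\leavevmode
\begin{enumerate}
\item[(i)] The graph $\Theta_pU$ is sparse, and $F(\Theta_pU)$ has girth greater than $r$.
\item[(ii)] A set of vertices of $\Theta_pU$ that maps injectively to $U$ induces a thin subgraph.
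\item[(iii)] After inverting $p$, the chain map $K(\Theta_pU)\to K(U)$ has a section $t$ that is natural for maps surjective on edges.
\end{enumerate}
\end{Lemma}

\begin{proof}
On levels $i$ and $i+1$, an elementary cover at $i$ is a covering of graphs. A cycle there projects to a closed non-backtracking walk whose homology class is zero mod $p$. This walk uses no edge exactly once. So the cycle does not map injectively, which proves (ii). The support of the walk contains a cycle, so the girth on these two levels at least doubles.

For (i), let $U_i$ be the graph obtained once the covers at $i$ have been taken, with $U_L=U$. Its levels $i$ and $i+1$ span a graph of girth greater than $r$, and its levels above $i$ are not changed afterwards. Call two vertices of level $i$ in $\Theta_pU$ equivalent if they have the same image in $U_i$. Vertices with two common upper neighbors are equivalent, because of the girth. If two equivalent vertices have a common lower neighbor, then they are equal, because $U_{i-1}\to U_i$ is a covering on levels $i-1$ and $i$.

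For (iii) it suffices to treat one elementary cover. An ascending walk from level $0$ has one lift if it ends below level $i$. Otherwise it has $|\Lambda|$ lifts, and each is determined by its label in $\Lambda$ at level $i$, and equally by its label at level $i+1$ if there is one. Let $t$ send a walk to the average of its lifts. This commutes with deleting the last vertex.

If some other vertex $x_k$ is deleted, what remains still determines the lift for each choice of $x_k$. So each coefficient of $d_kt(y)$ is a multiple of a coefficient of $d_ky$, and $t$ preserves the conditions defining $K$. Finally, a map surjective on edges induces a surjective homomorphism of the groups $\Lambda$, and hence carries averages to averages.
\end{proof}

\begin{Proposition}\label{resolution}
Let $H$ be a graded graph. There is a diagram $V=(V_\alpha)$ of sparse graphs, indexed by a finite category and equipped with compatible maps to $H$, with the following properties.
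\begin{enumerate}
\item[(i)] $\hocolim\EE^\Cube(V_\alpha)\approx0$.
\item[(ii)] The map $\hocolim\Kb(V_\alpha)\to\Kb(H)$ is an equivalence in range.
\item[(iii)] For one graph $U$ of the diagram, $F(U)$ has girth greater than $r$, and $K(U)\to K(H)$ is surjective both on chains and on cycles.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose a large integer $m$, and put $k=(r+1)^2(m+1)$. For $0\le j\le k$ let $\Phi_jU=\Theta_2^jU\sqcup\Theta_3^jU$. Write $\Phi=\Phi_k$, and let $\epsilon:\Phi U\to U$ be the projection. The graphs $H_n=\Phi^{n+1}H$, with face maps $\delta_i=\Phi^i\epsilon$, form a semi-simplicial sparse graph augmented over $H_{-1}=H$. All its face maps are surjective on edges.

Invert $p\in\{2,3\}$. Then Lemma~\ref{cover}(iii) gives chain maps $t:K(H_{n-1})\to K(H_n)$ with $\delta_0t=1$ and $\delta_{i+1}t=t\delta_i$. Therefore
\[
\cdots\to K(H_1)\to K(H_0)\to K(H)\to0
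\]
is exact after inverting $2$ and after inverting $3$, and so it is exact. In the same way $K(H_0)\to K(H)$ is surjective on cycles. Let $\mathcal I$ be the category indexing $H_0,\dots,H_m$ and their face maps. The diagram $H_\bullet$ on $\mathcal I$ has properties (ii) and (iii), with $U=H_0$. We now enlarge it to obtain (i).

Let $\mathcal J$ be the category of pairs $(n,S)$, where $0\le n\le m$ and $S$ is an induced subgraph of $H_n$ with at most $r$ vertices. A morphism $(n,S)\to(n',S')$ is a morphism of $\mathcal I$ that carries $S$ into $S'$. A homotopy colimit over $\mathcal J$ may be computed first over $S$ and then over $n$. So by Corollary~\ref{defect}(ii),
\begin{equation}\label{small}
\hocolim_{\mathcal J}\EE^\Cube(S)\longrightarrow\hocolim_{\mathcal I}\EE^\Cube(H_n)
\end{equation}
is an equivalence in range.

The integer $\nu=(r+1)n+r-|V(S)|$ satisfies $0\le\nu<(r+1)(m+1)$, and it strictly decreases along every non-identity morphism of $\mathcal J$. The number of vertices in the image of $S$ in $\Phi_jH_{n-1}$ is weakly increasing in $j$ and is at most $r$. Hence there is an index $j$ with
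\[
(r+1)\nu<j\le(r+1)(\nu+1)
\]
for which this image maps injectively to $\Phi_{j-1}H_{n-1}$. Choose one, and let $\overline S$ be the subgraph of $\Phi_jH_{n-1}$ induced on the image. It is thin by Lemma~\ref{cover}(ii).

Each face map $H_n\to H_{n-1}$ descends to a map $\Phi_jH_{n-1}\to\Phi_jH_{n-2}$. For $\delta_i$ with $i\ge1$ this is functoriality. For $\delta_0$ it holds because $\epsilon$ factors through $\Phi_j$. The chosen index $j$ decreases along morphisms, so a morphism $S\to S'$ induces a map $\overline S\to\overline{S'}$. This map is unique, since $S\to\overline S$ is surjective on vertices. Thus $\overline S$ is a diagram on $\mathcal J$ over $H$, and $S\to\overline S$ is natural.

Assemble the three diagrams $H_\bullet\leftarrow S\to\overline S$ into a single diagram $V$, indexed by the Grothendieck construction on $\mathcal I\leftarrow\mathcal J=\mathcal J$. A homotopy colimit over this category is the homotopy pushout of the three separate homotopy colimits. Property (i) follows from \eqref{small} and Corollary~\ref{defect}(i). Property (ii) persists because $F(S)$ and $F(\overline S)$ are forests, so that $\Kb(S)=\Kb(\overline S)=0$.
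\end{proof}

\section{Every Admissible Sequence of Maps Occurs}\label{sec-main}

\begin{Proposition}\label{raise}
Let $G$ be a graph with simply connected nerve, and let $D\ge2$. There is a graph $G'\supseteq G$ with simply connected nerve such that, for every $R$,
\begin{enumerate}
\item[(i)] $\HH_j^\Cube(G)\to\HH_j^\Cube(G')$ is an isomorphism for $j\le D$, and
\item[(ii)] if $2\le n\le D$ and $\HH_j^\Path(G)=0$ for $0<j<n$, then $\HH_j^\Path(G')=0$ for $0<j\le n$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $G$ has an edge. Let $H=\widehat G$, with $L$ large, and let $Z=H_1(F(H);\ZZ)$. Take $V$ and $U$ as in Proposition~\ref{resolution}. Maps from nerves to the auxiliary spaces below are needed only on a skeleton of large dimension, and are understood in that sense.

\smallskip
\emph{Step 1: killing the path homology of $G$.} Put
\[
G_1=\Cyl\bigl(G\leftarrow|V|\to|V^+|\bigr).
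\]
By Lemma~\ref{moore} and Proposition~\ref{resolution}(iii), every path cycle of $G$ of dimension between $1$ and $L$ is the image of a cycle $y\in K(U)$. In $U^+$ we have $y=\partial(o,y)$. Therefore
\begin{equation}\label{dies}
\HH_j^\Path(G)\to\HH_j^\Path(G_1)\ \text{ is zero for }1\le j\le D.
\end{equation}
Lemmas~\ref{glue}, \ref{hocolim}, \ref{cone} and Propositions~\ref{sparse}, \ref{resolution} give
\begin{equation}\label{rel}
\CC^\psi(G_1,G)\approx\hocolim\CC^\psi(V_\alpha^+,V_\alpha)\approx\hocolim\EE^\Path(V_\alpha)\approx\Kb(H)[1]\oplus\Kb(H)[1].
\end{equation}
By Lemma~\ref{moore}, $H_j(\Kb(H))=\HH_j^\Path(G)$ for $3\le j<L$. Since $\HH_1^\Path(G)=0$, the boundary map gives an exact sequence
\begin{equation}\label{excess}
0\to\HH_2^\Path(G)\to H_2(\Kb(H))\to Z\otimes R\to0.
\end{equation}

\smallskip
\emph{Step 2: controlling the nerve.} Let $P\subseteq NF(H)$ be the subcomplex of those cubes that lift to the universal covering tree of the connected graph $F(H)$. It is the quotient of the nerve of that tree by a free action, so it is homotopy equivalent to the $1$-complex $F(H)$. Let $X$ be the mapping cone of $P\to NG$. Then $X$ is simply connected, and the integral homology of $(X,NG)$ is $Z$, concentrated in dimension $2$.

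Each $F(V_\alpha)$ has girth at least $8$, so its singular cubes lift to a tree and hence map into $P$. By Lemma~\ref{hocolim} the same holds for $|F(V)|$ in range. Consider
\[
G_0=\Cyl\bigl(G\leftarrow|F(V)|\to|F(V)^+|\bigr).
\]
By Lemma~\ref{glue}, collapsing $|F(V)^+|$ to the cone point extends the inclusion $NG\to X$ over $NG_0$. We have $\CC^\Cube(G_1,G_0)\approx\hocolim\EE^\Cube(V_\alpha)\approx0$. As $X$ is simply connected, obstruction theory extends the map to $\phi:NG_1\to X$.

\smallskip
\emph{Step 3: removing $Z$.} Let $\Gamma_1,\dots,\Gamma_s$ be the components with at least one edge of the graphs $F_c$ of $U$. By \eqref{K2}, $K_2(U)=\bigoplus H_1(\Gamma_i)$. Join the $\Gamma_i$ by $s-1$ new edges between levels $0$ and $1$ to form a connected graph $\Gamma$. Then $H_1(\Gamma)=K_2(U)$.

Over $\ZZ$ this group maps onto the free abelian group $Z$, by Proposition~\ref{resolution}(iii) and \eqref{excess}. Represent lifts of a basis of $Z$ by long closed walks at one vertex of $\Gamma$. This gives a wedge $\Gamma'$ of long even cycles and a map of graded graphs $\Gamma'\to\Gamma$ such that $H_1(\Gamma';\ZZ)\to Z$ is an isomorphism.

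The evident maps $\Gamma_i^*\to U$ induce maps $T\Gamma_i\to U^+\subseteq G_1$. Put
\[
G_2=\Cyl\Bigl(G_1\leftarrow\bigsqcup_iT\Gamma_i\to T\Gamma\Bigr),\qquad
G_3=\Cyl\bigl(G_2\leftarrow T\Gamma'\to*\bigr).
\]
By Example~\ref{trap}, the map $\bigsqcup T\Gamma_i\to T\Gamma$ is an equivalence in range for $\CC^\psi$. In range, its relative cubical homology is free and concentrated in dimension $1$. Hence $\CC^\psi(G_2,G_1)\approx0$, and $\phi$ extends over $NG_2$ by obstruction theory.

The complex $\CC^\psi(G_3,G)$ is thus, in range, the cone of a map
\[
H_1(\Gamma')[3]^{\oplus2}\longrightarrow\Kb(H)[1]^{\oplus2}.
\]
By the naturality in Proposition~\ref{sparse} and Lemma~\ref{cone}, the induced map in dimension $3$ is the sum of two copies of $H_1(\Gamma')\to K_2(U)\to H_2(\Kb(H))$. This map splits \eqref{excess}. We conclude that $\CC^\psi(G_3,G)$ has no homology below dimension $3$, and that
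\begin{equation}\label{shift}
H_{j+1}\bigl(\CC^\psi(G_3,G)\bigr)\cong\HH_j^\Path(G)\oplus\HH_j^\Path(G)\qquad(2\le j\le D).
\end{equation}

Let $X'$ be the mapping cone of $NT\Gamma'\to NG_2\to X$. It is simply connected, and $\phi$ extends to a map $NG_3\to X'$. We have
\[
\HH_2^\Cube(T\Gamma_i)\cong\HH_2^\Cube(T\Gamma_i,\Gamma_i^*)\cong\HH_2^\Cube(\Gamma_i^+,\Gamma_i)\cong H_1(\Gamma_i).
\]
By the definition of $\phi$ on $G_0$, the map from this group to $H_2(X,NG)$ is the one induced by $\Gamma_i\to F(H)$. So, integrally, $\HH_2^\Cube(T\Gamma')\to H_2(X,NG)$ is the isomorphism $H_1(\Gamma';\ZZ)\to Z$. Hence $NG\to X'$ is an isomorphism on homology in range.

\smallskip
\emph{Step 4: restoring the nerve.} The space $X'$ is simply connected and has finitely generated homology groups. So the map $NG_3\to X'$ can be made as highly connected as we like by attaching finitely many cells to its source. Let $G'\supseteq G_3$ realize these cells as in Lemma~\ref{cells}. Then $NG'$ is simply connected and $\CC^\Cube(G',G)\approx0$, which gives (i). Moreover,
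\[
\CC^\Path(G',G)\approx\CC^\psi(G',G)\approx\CC^\psi(G_3,G).
\]
Under the hypothesis of (ii), this complex has no homology in dimensions at most $n$, by \eqref{shift}. So $\HH_j^\Path(G)\to\HH_j^\Path(G')$ is surjective for $j\le n$. For $j>0$ it is also zero, by \eqref{dies}. This proves (ii).
\end{proof}

\begin{Theorem}\label{pairs}
Let $(Y,M)$ be a finite CW pair with $Y$ connected and $M$ simply connected, and let $D\ge2$. There is a finite connected graph $G$ such that, for every $R$ and all $1\le n\le D$, the map $\psi_*:\HH_n^\Cube(G)\to\HH_n^\Path(G)$ is isomorphic to the natural map $H_n(Y;R)\to H_n(Y,M;R)$.
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{cells} to a single vertex to obtain a graph whose nerve receives a highly connected map from $M$. Its first path homology vanishes, by Theorem~\ref{known}(ii). Repeated use of Proposition~\ref{raise} now gives a graph $B$ and a map $M\to NB$ such that the map is an isomorphism on homology in dimensions at most $D+1$, and $\HH_j^\Path(B)=0$ for $0<j\le D$.

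Let $G\supseteq B$ be given by Lemma~\ref{cells} for the space $NB\cup_MY$. For $1\le n\le D$ we obtain a commutative diagram
\[
\begin{array}{ccccc}
H_n(Y;R)&\xrightarrow{\ \cong\ }&\HH_n^\Cube(G)&\xrightarrow{\ \psi_*\ }&\HH_n^\Path(G)\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
H_n(Y,M;R)&\xrightarrow{\ \cong\ }&\HH_n^\Cube(G,B)&\xrightarrow{\ \psi_*\ }&\HH_n^\Path(G,B).
\end{array}
\]
The lower map $\psi_*$ is an isomorphism because $\CC^\psi(G,B)\approx0$. The right vertical map is an isomorphism because the reduced path homology of $B$ vanishes through dimension $D$.
\end{proof}

We can now say exactly which comparison maps occur in a finite range.

\begin{Theorem}\label{main}
Let $R$ be $\ZZ$ or a field, let $D\ge2$, and let $f_n:A_n\to B_n$, for $1\le n\le D$, be homomorphisms of finitely generated $R$-modules. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a finite connected graph $G$ and isomorphisms $\HH_n^\Cube(G)\cong A_n$ and $\HH_n^\Path(G)\cong B_n$ that carry $\psi_*$ to $f_n$, for all $1\le n\le D$.
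\item[(ii)] The map $f_1$ is bijective and the map $f_2$ is surjective.
\end{enumerate}
\end{Theorem}

\begin{proof}
That (i) implies (ii) is the theorem of \cite{BGJW}. Assume (ii), and first let $R=\ZZ$. Let $Y'$ be a wedge of finite Moore spaces $M(A_n,n)$ for $2\le n\le D$. Its reduced cellular complex $\mathbf A$ is a sum of free resolutions of length one. Define $\mathbf B$ in the same way from the groups $B_n$, and lift the maps $f_n$ to a chain map $\mathbf A\to\mathbf B$.

As $f_2$ is surjective, the homotopy fiber of this chain map has no homology below dimension $2$. It is therefore chain homotopy equivalent to the reduced cellular complex $\mathbf M$ of a finite wedge $M$ of simply connected Moore spaces.

The chain map $\mathbf M\to\mathbf A$ is induced by a cellular map $M\to Y'$. Indeed, each $n$-cycle of $\mathbf A$ is a combination of the bottom spheres of $M(A_n,n)$, and this defines the map on the bottom spheres of $M$. The map extends over each top cell because $\pi_nM(A_n,n)=A_n$. The extension can then be altered by a sphere so that it induces the required chain.

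Let $Y$ be the wedge of the mapping cylinder of $M\to Y'$ with a finite connected $2$-complex having $H_1=A_1$ and $H_2=0$. Then $H_n(Y)\to H_n(Y,M)$ is isomorphic to $f_n$ for $1\le n\le D$, and Theorem~\ref{pairs} gives (i).

If $R$ is a field, choose bases in which each $f_n$ is a diagonal matrix of zeros and ones. Construct $(Y,M)$ from the same matrices over $\ZZ$, and apply Theorem~\ref{pairs} with coefficients in $R$.
\end{proof}

\begin{Corollary}
Let $R=\ZZ$. There are finite connected graphs whose reduced path homology vanishes through dimension $D$ and whose cubical homology groups in dimensions $2,\dots,D$ are any prescribed finitely generated groups. The same holds with the two theories exchanged, in dimensions $3,\dots,D$. \hfill\qed
\end{Corollary}

\section{Example: The Bound on the Dimension Cannot Be Removed}\label{sec-counter}

One might hope that a single graph could realize a given sequence in all dimensions, at least when almost all of the groups are zero. This is false. We use the theorem of Ivanov and Xu that $S^2\vee S^2$ is not a homotopy retract of the nerve of any graph \cite[Corollary 6.4]{IX}. They deduce from it that certain simply connected graphs have higher cubical homology. The point here is that a condition on $\psi_*$ can replace simple connectivity.

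\begin{Theorem}\label{infinite}
Let $R=\ZZ$ and let $G$ be connected. If the kernel of $\psi_*$ contains a direct summand of $\HH_2^\Cube(G)$ isomorphic to $\ZZ^2$, then $\HH_n^\Cube(G)\ne0$ for some $n\ge3$.
\end{Theorem}

\begin{proof}
Let $\pi=\pi_1(NG)$, and let $\widetilde G$ be the covering graph with group $\pi$. All $3$-cycles and $4$-cycles lift to $\widetilde G$. So a singular cube, or a path chain with a single initial vertex, lifts uniquely once its initial vertex is lifted; compare \cite{DIMZ}. In both theories, then, the complex of $\widetilde G$ is free over $\ZZ\pi$, and its coinvariants form the complex of $G$.

Choose an augmentation-preserving equivariant chain map from $\CC^\Path(\widetilde G)$ to a free resolution of $\ZZ$. Composing it with $\psi$ shows that the canonical map $H_2(NG)\to H_2(\pi)$ factors through $\psi_*$. By Hopf's theorem, the kernel of $\psi_*$ consists of spherical classes. Hence a basis of the given summand is represented by a map $S^2\vee S^2\to NG$.

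A projection onto the summand is induced by a map $NG\to K(\ZZ^2,2)$. The obstructions to lifting this map to $S^2\vee S^2$ lie in the groups $H^{j+1}(NG;\pi_j(S^2\vee S^2))$ for $j\ge3$. If $\HH_n^\Cube(G)=0$ for all $n\ge3$, these groups vanish. We would then obtain a composite $S^2\vee S^2\to NG\to S^2\vee S^2$ that is the identity on $H_2$, and hence is homotopic to the identity. This contradicts \cite[Corollary 6.4]{IX}.
\end{proof}

For example, let $A_2=\ZZ^2$, and let all the other groups $A_n$ and all the groups $B_n$ be zero. By Theorem~\ref{main} this sequence is realized through dimension $D$ for every $D$. By Theorem~\ref{infinite} no graph realizes it in all dimensions.

\section{Comments and Questions for Further Study}\label{sec-questions}

Theorem~\ref{main} shows that any further constraint on the groups and the maps $\psi_*$ must involve infinitely many dimensions. Theorem~\ref{infinite} shows that such constraints exist. We have not determined all of them, and the following question is a natural first test.

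\begin{Question}
Suppose that $G$ is finite and that $\HH_n^\Cube(G)=0$ for all large $n$, with $R=\ZZ$. Must $\psi_*$ be injective in every dimension?
\end{Question}

The graphs constructed here are very large, since each elementary cover can increase the number of vertices exponentially. It would be good to know how much of this growth is necessary.

\begin{Question}
As a function of $D$, how many vertices are needed for a graph that has, through dimension $D$, the cubical homology of $S^2$ and the path homology of a point?
\end{Question}

\end{document}
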